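# A short proof of the adiabatic theorem without spectral gap for non-semisimple eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid proved an adiabatic theorem in Banach spaces for eigenvalues that need be neither isolated nor semisimple. We derive it from two elementary facts. First, a perturbation that is, at almost every time, a norm limit of commutators with one resolvent of the generator has no effect in the adiabatic limit. Second, a commutator with a polynomial in an operator is a commutator with that operator. The proof treats constant and time-dependent domains at once. It also shows that the resolvent estimate near the eigenvalue and the regularity of the eigenvalue curve, both assumed in the original theorem, are unnecessary.

## 1. Introduction

### Conventions

Throughout, $X$ is a complex Banach space, $I=[0,1]$, and $A(t)$, $t\in I$, are closed, densely defined operators in $X$. A *solution* of $w'=A(t)w$ is a $C^1$ function with $w(t)\in D(A(t))$ that satisfies the equation.

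An *evolution system* for $A$ is a strongly continuous family of bounded operators $U(t,s)$, $0\le s\le t\le1$, such that $U(t,\tau)U(\tau,s)=U(t,s)$ and, for $s<1$ and $y\in D(A(s))$, the function $U(\cdot,s)y$ is a solution with initial value $y$.

Projections are bounded, and we write $Q=1-P$. We say that $P$ *commutes* with $A$ if $PA\subset AP$.

### The known result

The following is the main theorem of [S1].

**Theorem A** (Schmid [S1, Theorem 4.3]). *Let the $A(t)$ have a common domain $D$, and let $Y$ be $D$ with the graph norm of $A(0)$. Assume:*

**(a)** *Each $A(t)$ generates a strongly continuous semigroup, and $\|e^{s_kA(t_k)}\cdots e^{s_1A(t_1)}\|\le M$ whenever $s_j\ge0$ and $t_1\le\dots\le t_k$. Moreover, $A(t)y=A(0)y+\int_0^tA'(\tau)y\,d\tau$ for $y\in Y$, where $A':I\to L(Y,X)$ is strongly measurable and essentially bounded.*

**(b)** *$P(t)$ is a projection commuting with $A(t)$, the map $t\mapsto P(t)$ is strongly $C^1$, and $P(0)$ has finite rank.*

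**(c)** *$\lambda(t)$ is an eigenvalue of $A(t)$. For almost every $t$, we have $P(t)X\subset D$, and $A(t)-\lambda(t)$ is nilpotent on $P(t)X$ and maps $Q(t)D$ injectively onto a dense subspace of $Q(t)X$.*

**(d)** *There are $\delta_0,M_0>0$ and $\vartheta(t)\in\mathbb R$ such that $\lambda$ and $e^{i\vartheta}$ are Lipschitz and, for all $t\in I$ and $0<\delta\le\delta_0$,*
$$\lambda(t)+\delta e^{i\vartheta(t)}\in\rho(A(t)),\qquad \big\|(\lambda(t)+\delta e^{i\vartheta(t)}-A(t))^{-1}Q(t)\big\|\le M_0/\delta .$$

*Let $U_\varepsilon$ be the evolution system for $\varepsilon^{-1}A$. Then the following hold as $\varepsilon\searrow0$.*

**(i)** *The evolution system $V_{0,\varepsilon}$ for $\varepsilon^{-1}AP+[P',P]$ satisfies*
$$\sup_{t\in I}\big\|(U_\varepsilon(t,0)-V_{0,\varepsilon}(t,0))P(0)\big\|\to0 .$$

**(ii)** *If $X$ is reflexive, $P$ is $C^1$ in norm, and the evolution systems $V_\varepsilon$ for $\varepsilon^{-1}A+[P',P]$ exist, then*
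$$\sup_{t\in I}\|U_\varepsilon(t,0)-V_\varepsilon(t,0)\|\to0 .$$

The statement presupposes Kato's well-posedness theorem ([K2, Theorem 1]; see also [K3, Section 1]): a family satisfying (a) has a unique evolution system, and its norm is at most $M$. This applies to $\varepsilon^{-1}A$ with the same $M$.

For skew-adjoint generators, adiabatic theorems without a gap condition are due to Avron and Elgart [AE] and Bornemann [B]. Teufel [T] simplified the proof of [AE], and Fishman and Soffer [FS] gave an ergodic-theoretic proof for bounded Hamiltonians. In Banach spaces, the case where the nilpotent part in (c) vanishes is due to Avron, Fraas, Graf and Grech [AFGG] and to Schmid [S0].

To my knowledge, the only proof that allows a nilpotent part is Schmid's, given in [S1] and developed in [S2, S3]. The proof in [S1] mollifies $P'$ and constructs an explicit approximate solution of the commutator equation $BA-AB\subset[P',P]$. For nilpotence order $m$, this solution is built from products of resolvents at $m$ independent distances $\delta_1,\dots,\delta_m$ from $\lambda(t)$. The solution, its time derivative and the remainder are estimated using (d), and the $\delta_j$ are then chosen recursively as functions of $\varepsilon$. The proof also needs a Sobolev calculus for operator-valued functions and, for (ii), a duality theorem for powers of unbounded operators.

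### What is new

We give a proof that uses none of these constructions. It yields the following stronger statement, in which the domains may depend on $t$.

**Theorem 1.** *Assume* (b) *and the following.*

**(H1)** *For each $\varepsilon>0$ there is an evolution system $U_\varepsilon$ for $\varepsilon^{-1}A$, and $\|U_\varepsilon(t,s)\|\le M$ with $M$ independent of $\varepsilon,s,t$.*

**(H2)** *There are continuous functions $z:I\to\mathbb C$ and $v:I\to\mathbb R$ such that $z(t)\in\rho(A(t))$ and $R(t):=(z(t)-A(t))^{-1}$ satisfies $\|R(t)-R(s)\|\le v(t)-v(s)$ for $s\le t$.*

**(H3)** *For almost every $t$ and every eigenvalue $\lambda$ of the part of $A(t)$ in $P(t)X$, the operator $A(t)-\lambda$ maps $Q(t)D(A(t))$ injectively onto a dense subspace of $Q(t)X$.*

*Then conclusions* (i) *and* (ii) *hold.*

**Theorem 1 implies Theorem A, even without (d).** Kato's theorem gives (H1), and (c) gives (H3). For (H2), take $z=1$, which lies in $\rho(A(t))$ because $A(t)$ generates a bounded semigroup. By (a), $1-A(t)$ is a Lipschitz family of isomorphisms $Y\to X$. Inversion is continuous, so $R(t)$ is uniformly bounded in $L(X,Y)$. The identity
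$$R(t)-R(s)=R(t)(A(t)-A(s))R(s)$$
shows that $R$ is Lipschitz. Hence (H2) holds with linear $v$. ∎

The integration by parts used below goes back to Kato [K1], and the idea of allowing an error in the commutator equation is due to Avron and Elgart [AE]. Our simplification is that the approximate solution need not be constructed or estimated. It suffices that one exists at almost every fixed time (Section 2), and this follows from a rank-one computation in which Jordan blocks cost nothing (Section 3). The proof of Theorem 1 uses only textbook analysis.

For $R\in L(X)$, define the closed linear subspace
$$\mathcal C(R)=\text{norm closure of }\{[C,R]:C\in L(X)\},\qquad [C,R]=CR-RC .$$

## 2. Limits of commutators average out

We use the mean value inequality in the following form. Let $g:[a,b]\to X$ and $\psi:[a,b]\to\mathbb R$ be continuous, and suppose that for every $\tau\in[a,b)$,
$$\|g(\tau+h)-g(\tau)\|\le\psi(\tau+h)-\psi(\tau)+o(h)\qquad(h\searrow0).$$
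Then $\|g(b)-g(a)\|\le\psi(b)-\psi(a)$. Indeed, the continuous function $\|g(\tau)-g(a)\|-\psi(\tau)$ has nonpositive upper right Dini derivative, so it is nonincreasing.

**Lemma 2.** *Assume* (H1) *and* (H2). *Let $F:I\to L(X)$ be norm continuous, with $F(t)\in\mathcal C(R(t))$ for almost every $t$. Then*
$$\|w(t)-U_\varepsilon(t,0)w(0)\|\to0\qquad(\varepsilon\searrow0),$$
*uniformly in $t\in I$ and over all solutions $w$ of $w'=(\varepsilon^{-1}A+F)w$ on $I$ with $\|w(0)\|\le1$.*

*Proof.* Write $U=U_\varepsilon$, $f=\max\|F\|$ and $r=\max\|R\|$.

*Step 1: Duhamel's formula.* If $u$ is differentiable at $\tau<t$ and $u(\tau)\in D(A(\tau))$, then, as $h\searrow0$,
$$
\begin{aligned}
U(t,\tau+h)u(\tau+h)-U(t,\tau)u(\tau)
&=U(t,\tau+h)\big(u(\tau+h)-U(\tau+h,\tau)u(\tau)\big)\\
&=h\,U(t,\tau)\big(u'(\tau)-\varepsilon^{-1}A(\tau)u(\tau)\big)+o(h).
\end{aligned}\tag{1}
$$
Taking $u=w$ and using the mean value inequality with $\psi=0$, we get
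$$w(t)-U(t,0)w(0)=\int_0^tU(t,\sigma)F(\sigma)w(\sigma)\,d\sigma. \tag{2}$$
By Gronwall's inequality, $\|w\|\le N:=Me^{Mf}$ on $I$.

*Step 2: a fixed commutator contributes $O(\varepsilon)$.* Fix $C\in L(X)$ and put $B(\tau)=R(\tau)CR(\tau)$. This operator maps $X$ into $D(A(\tau))$. Since $RA\subset AR=zR-1$,
$$BA-AB=[C,R]\quad\text{on }D(A).$$
For $0\le\tau\le t$, let
$$g(\tau)=\varepsilon U(t,\tau)B(\tau)w(\tau)-\int_0^\tau U(t,\sigma)\big([C,R(\sigma)]+\varepsilon B(\sigma)F(\sigma)\big)w(\sigma)\,d\sigma .$$
For fixed $\tau$, apply (1) to $u(\sigma)=\varepsilon B(\tau)w(\sigma)$. At $\sigma=\tau$ we have $u'-\varepsilon^{-1}Au=([C,R]+\varepsilon BF)w$. Therefore
$$g(\tau+h)-g(\tau)=\varepsilon U(t,\tau+h)\big(B(\tau+h)-B(\tau)\big)w(\tau+h)+o(h).$$
By (H2), the mean value inequality applies with $\psi=2\varepsilon MNr\|C\|\,v$. Since $\|B\|\le r^2\|C\|$, it gives
$$\Big\|\int_a^bU(t,\sigma)[C,R(\sigma)]w(\sigma)\,d\sigma\Big\|\le\kappa\,\varepsilon\|C\|\qquad(0\le a\le b\le t), \tag{3}$$
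where $\kappa=MN\big((2+f)r^2+2r(v(1)-v(0))\big)$.

*Step 3: piecewise constant approximation.* Let $\eta>0$. Choose a compact set $E\subset I$, with complement of measure less than $\eta$, such that $F(s)\in\mathcal C(R(s))$ for all $s\in E$. For each $s\in E$ there is a $C\in L(X)$ with $\|F(\sigma)-[C,R(\sigma)]\|<\eta$ at $\sigma=s$. By continuity, this inequality holds on a relatively open interval around $s$. Finitely many of these intervals cover $E$, and their endpoints cut $I$ into intervals $J_1,\dots,J_k$.

If the interior of $J_i$ lies in one of the covering intervals, let $C_i$ be the corresponding operator. Otherwise the interior of $J_i$ misses $E$, and we put $C_i=0$. Then
$$\sum_i\int_{J_i}\|F(\sigma)-[C_i,R(\sigma)]\|\,d\sigma\le(1+f)\eta .$$
Using this in (2), and applying (3) on each $J_i\cap[0,t]$, we obtain
$$\|w(t)-U(t,0)w(0)\|\le MN(1+f)\eta+\kappa\,\varepsilon\sum_i\|C_i\| .$$
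The $C_i$ do not depend on $\varepsilon$, $t$ or $w$. Let $\varepsilon\searrow0$ and then $\eta\searrow0$. ∎

## 3. Off-diagonal operators are limits of commutators

**Lemma 3.** *Let $R\in L(X)$ and let $P$ be a projection of finite rank. Suppose that some polynomial $T$ in $R$ satisfies*
$$\ker T=PX,\qquad\overline{TX}=QX. \tag{4}$$
*Then $QZP\in\mathcal C(R)$ for every $Z\in L(X)$. If $X$ is reflexive, then also $PZQ\in\mathcal C(R)$.*

*Proof.* The classical telescoping identity
$$[C,R^k]=\Big[\sum_{j=0}^{k-1}R^jCR^{k-1-j},\,R\Big]$$
shows that $[C,T]\in\mathcal C(R)$ for all $C\in L(X)$. (Such inclusions between ranges of derivations are studied in [JW].)

Let $x\otimes\varphi$ denote the operator $y\mapsto\varphi(y)x$. Write $P=\sum_je_j\otimes\varphi_j$, where the $e_j$ form a basis of $PX$. The functionals $\varphi_j$ vanish on $QX$. By (4), $Te_j=0$ and $T^*\varphi_j=0$. Hence, for all $x\in X$ and $\varphi\in X^*$, the space $\mathcal C(R)$ contains
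$$-[x\otimes\varphi_j,T]=Tx\otimes\varphi_j\qquad\text{and}\qquad[e_j\otimes\varphi,T]=e_j\otimes T^*\varphi .$$
Since $QZe_j\in\overline{TX}$, it contains $QZP=\sum_jQZe_j\otimes\varphi_j$.

If $X$ is reflexive, every bounded functional on $X^*$ that vanishes on $T^*X^*$ is given by a vector in $\ker T=PX$. It therefore vanishes on $\varphi_j\circ ZQ$. By the Hahn–Banach theorem, $\varphi_j\circ ZQ$ lies in the norm closure of $T^*X^*$. Hence $\mathcal C(R)$ contains $PZQ=\sum_je_j\otimes(\varphi_j\circ ZQ)$. ∎

## 4. Proof of Theorem 1

By the uniform boundedness principle, $P'$ is bounded, so $P$ is Lipschitz in norm. Projections at distance less than $1$ have equal rank, so all $P(t)$ have the same finite rank $n$. Differentiating $P^2=P$ gives $P'=P'P+PP'$, and hence $PP'P=0$. Thus
$$P'P=QP'P,\qquad PP'=PP'Q. \tag{5}$$

At every time, $R$ is injective and commutes with $P$. It therefore maps $QX$ bijectively onto $QD(A)$, and it maps the finite-dimensional space $PX$ bijectively onto itself. In particular, $PX\subset D(A)$.

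Fix a time at which (H3) holds. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A|_{PX}$, repeated according to algebraic multiplicity, and put
$$T=\prod_{j=1}^n\big((A-\lambda_j)R\big)=\prod_{j=1}^n\big((z-\lambda_j)R-1\big).$$
(Under (c), this is simply $((A-\lambda)R)^n$.) On $PX$, the operator $T$ vanishes by the Cayley–Hamilton theorem. On $QX$, each factor is bounded and injective with dense range, so the same is true of $T$. Thus (4) holds. By Lemma 3 and (5), for almost every $t$,
$$P'P\in\mathcal C(R),\qquad\text{and}\qquad[P',P]\in\mathcal C(R)\ \text{ if $X$ is reflexive}. \tag{6}$$

**Proof of (ii).** Apply Lemma 2 to $F=[P',P]$ and $w=V_\varepsilon(\cdot,0)x$, where $x\in D(A(0))$ and $\|x\|\le1$. Since $D(A(0))$ is dense, (ii) follows.

**Proof of (i).** The family $S=RP+Q$ is norm continuous and invertible, and $AP=zP-S^{-1}P$. Hence $G=\varepsilon^{-1}AP+[P',P]$ is a strongly continuous family of bounded operators. By Picard iteration, initial value problems for $w'=Gw$ are uniquely solvable and $V_{0,\varepsilon}$ exists.

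Let $w=V_{0,\varepsilon}(\cdot,0)P(0)x$ with $x\in X$. Since $[G,P]=P'P+PP'=P'$, we have
$$(Pw)'=(P'+PG)w=GPw .$$
The functions $Pw$ and $w$ agree at $0$, so $Pw=w$ by uniqueness. Thus $w(t)\in D(A(t))$ and
$$w'=GPw=(\varepsilon^{-1}A+P'P)w .$$

Finally, $F=P'P$ is norm continuous. Indeed,
$$F(t)-F(s)=P'(t)\big(P(t)-P(s)\big)+\big(P'(t)-P'(s)\big)P(s).$$
As $t\to s$, the first term tends to $0$ in norm because $P$ is Lipschitz. The second does so because $P'$ is strongly continuous and $P(s)$ has finite rank. By (6), Lemma 2 applies to $F$ and gives (i). ∎

## 5. Remarks

These remarks are not needed for the proof.

**1. Other versions of the theorem.** The version for time-dependent domains, [S1, Theorem 5.4], is also a special case of Theorem 1. Its hypotheses include (H1), (b) and the spectral condition (c). They also make $z=\lambda+\delta_0e^{i\vartheta}$ continuous and $(z-A)^{-1}$ strongly $C^1$, hence Lipschitz, which gives (H2). The estimates assumed there on the reduced resolvent and its time derivative are not needed.

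For constant domains, (H2) still holds if $\|A'\|$ only has an integrable majorant, which is the regularity used in [S2]. One takes $v$ to be a multiple of a primitive of that majorant.

**2. Hypothesis (d) does not follow from (a)–(c).** Let $\Omega=\{\zeta\in\mathbb C:|\zeta+1|<1\}$, and let $M_\zeta$ be multiplication by $\zeta$ on $L^2(\Omega)$. On $X=\mathbb C^2\oplus L^2(\Omega)$, take any bounded skew-adjoint operator $K$ and put
$$A(t)=e^{-tK}\left(\begin{pmatrix}-t&t\\0&-t\end{pmatrix}\oplus M_\zeta\right)e^{tK},\qquad P(t)=e^{-tK}(1\oplus0)e^{tK}.$$
The $A(t)$ are bounded and dissipative, and (a)–(c) hold with $\lambda(t)=-t$. For $t>0$, this eigenvalue is non-semisimple and lies in the interior of $\sigma(A(t))=\overline\Omega$. So (d) fails, while Theorem 1 applies.

**3. Reflexivity cannot be dropped from (ii).** On $X=\mathbb C\oplus L^1(0,1)$ with the sum norm, let
$$A(t)(c,u)=\Big(t\int_0^1\xi u(\xi)\,d\xi,\ -\xi u\Big),\qquad P(t)(c,u)=\Big(c+t\int_0^1u(\xi)\,d\xi,\ 0\Big).$$
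The semigroups $e^{sA(t)}(c,u)=\big(c+t\int_0^1(1-e^{-s\xi})u\,d\xi,\ e^{-s\xi}u\big)$ are contractive, and $AP=PA=0$. On $Q(t)X\cong L^1(0,1)$, the operator $A(t)$ is multiplication by $-\xi$. So (a)–(d) hold with $\lambda=\vartheta=0$. Here $[P',P](c,u)=(-\int_0^1u\,d\xi,0)$, and therefore
$$\big(U_\varepsilon(t,0)-V_\varepsilon(t,0)\big)(c,u)=\Big(\int_0^t\!\int_0^1e^{-\xi\tau/\varepsilon}u(\xi)\,d\xi\,d\tau,\ 0\Big).$$
This operator has norm $t$ for every $\varepsilon>0$.

**4. Non-uniform gaps.** Assume (H1) and (H2), and let $P$ be $C^1$ in norm, of any rank. Suppose that, for almost every $t$, $P(t)$ is the Riesz projection of $A(t)$ for a compact isolated part of its spectrum. By spectral mapping, it is then also a Riesz projection of $R(t)$, say $P=\frac1{2\pi i}\oint_\Gamma(\zeta-R)^{-1}d\zeta$. As in [ASY], the operator
$$C=\frac1{2\pi i}\oint_\Gamma(\zeta-R)^{-1}P'(\zeta-R)^{-1}\,d\zeta$$
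satisfies $[C,R]=[P',P]$. Lemma 2 therefore gives the convergence in (ii) in every Banach space, whenever $V_\varepsilon$ exists. This contains [S1, Theorem 3.2] and allows the gap to close on an arbitrary null set.

Like Theorem A, all these results are qualitative. We do not address the convergence rates that [S1] obtains under additional hypotheses.
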